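\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}

\title[Log-periodic degree tails in evolving networks]{Log-periodic degree tails in evolving networks: complete expansion, non-constancy and size of the oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
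Let $j\ge1$ be an integer, let $0<p<1$, and let $g(x)=\sum_kp_kx^k$ be the probability generating function solving
\[
  (1+2p)\,g(x)=2p\,x^{j}+g\bigl(x-px+px^{2}\bigr).
\]
For $j=1,2$ it describes the degrees in two evolving network models. Feng, Fu and Sun proved that $p_k\sim k^{-1-\rho}\Psi_j(\log_\lambda k)$, where $\lambda=1+p$, $\lambda^\rho=1+2p$ and $\Psi_j$ is periodic. They left open whether $\Psi_j$ can be constant. We prove that it is non-constant for every $j$ and every $p$, and we find the exact exponential decay rate of its Fourier coefficients. We also expand $p_k$ to all orders, with explicit periodic coefficients and with remainders of the best possible order in $k$. Finally, for the two network models we determine the size of the oscillation: as $p\to0$, $\max\Psi_j-\min\Psi_j$ is asymptotic to a positive constant times $p^{-5/2}e^{-\pi^2/p}$.
\end{abstract}

\maketitle

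\section{Introduction}\label{sec:intro}

A network that grows by a fixed factor in each generation has a preferred ratio of scales. Its degree distribution may then follow a power law only up to a factor that is periodic in the logarithm of the degree. Such factors are often so close to constant that simulation cannot detect them \cite{BB91}, so it takes a proof to decide whether they oscillate.

We consider this question for the equation
\begin{equation}\label{eq:main}
  (1+2p)\,g(x)=2p\,x^{j}+g\bigl(x-px+px^{2}\bigr),
\end{equation}
which has a unique solution $g(x)=\sum_kp_kx^k$ among probability generating functions. For $j=1$, $\{p_k\}$ is the limiting degree distribution in the treelike model of Feng and Hu \cite{FH17}. For $j=2$ it is that of the homogeneous evolving network of Feng, Li and Hu \cite{FLH23}.

Settling conjectures from those papers, Feng, Fu and Sun \cite[Theorem~2.1]{FFS} showed that
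\begin{equation}\label{eq:FFS}
  p_k=k^{-1-\rho}\,\Psi_j(\log_\lambda k)+o(k^{-1-\rho}),\qquad
  \lambda=1+p,\quad \rho=\frac{\log(1+2p)}{\log(1+p)},
\end{equation}
for a continuous, positive, $1$-periodic function $\Psi_j$. They proved that $\Psi_j$ is non-constant when $p$ is close to $1$, and when $j\le2$ and $p$ avoids an unspecified discrete set. The other cases remained open, and \eqref{eq:FFS} came with no rate of convergence.

We strengthen these results in three ways. Theorem~\ref{thm:exp} replaces \eqref{eq:FFS} by a complete expansion; in particular the error in \eqref{eq:FFS} is $O(k^{-2-\rho})$. Theorem~\ref{thm:osc} shows that $\Psi_j$ and all later coefficients of the expansion are non-constant, for all $j$ and $p$. This proves the conjecture of \cite{FH17} in its non-constant form with no exceptional parameters, and it shows that our error terms are optimal. Theorem~\ref{thm:size} gives the asymptotic size of the oscillation as $p\to0$.

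Our approach uses the complex dynamics of the map $x\mapsto x-px+px^2$. The extraction of periodic asymptotics from an iterative equation by analytic continuation goes back to Odlyzko \cite{Od}; see Teufl \cite{Te} for linear equations. Derrida, Itzykson and Luck \cite{DIL} linked the size of such oscillations to the shape of the Julia set. Kr\"on and Teufl \cite{KT} derived non-constancy from the Julia set for random walks on self-similar graphs, and Costin and Giacomin \cite{CG} proved it for the Harris function of a quadratic map.

The work closest to Sections~\ref{sec:rep} and~\ref{sec:exp} is that of Kutsenko. He gave a formal all-order expansion for the coefficients of the Schr\"oder function \cite{K22}. In \cite{K26} he proved that the critical angle used below exceeds $\pi/2$, and deduced upper bounds on the Fourier coefficients in the left tail of a martingale limit. Derrida and Giacomin \cite{DG} computed amplitudes perturbatively for maps near a monomial, which here means $p\to1$. Theorem~\ref{thm:size} concerns the opposite limit, in which two fixed points merge. That such a limit is governed by invariants of a parabolic map is a familiar idea; see Glutsyuk \cite{Gl}.

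Section~\ref{sec:results} states the results. Section~\ref{sec:rep} continues $g$ analytically, Section~\ref{sec:exp} proves the expansion, and Section~\ref{sec:const} proves non-constancy. Sections~\ref{sec:small} and~\ref{sec:pos} treat the limit $p\to0$.

\section{Main results}\label{sec:results}

Put $q=1-p$, $a=1+2p=\lambda^\rho$ and $f(x)=qx+px^2$. Since $\lambda<a<\lambda^2$, we have $1<\rho<2$. Let
\[
  \chi=\frac{2\pi}{\log\lambda},\qquad z_m=\rho+i\chi m\quad(m\in\Z).
\]
Let $W$ be the martingale limit of the Galton-Watson process with offspring generating function $f$ and one ancestor. Write $\varphi(t)=\EE e^{-tW}$, an entire function, and let $V_j$ be a sum of $j$ independent copies of $W$. By \cite[Proposition~6.2]{FFS},
\begin{equation}\label{eq:fourier}
  \widehat\Psi_j(m):=\int_0^1\Psi_j(u)e^{2\pi imu}\,du=\frac{2p}{a\log\lambda}\,\EE V_j^{z_m}.
\end{equation}

Let $\tau(s)$ be the solution of $\varphi(\tau(s))=e^{-s}$ that is analytic near $0$ and vanishes there. As $\EE W=1$ and $\operatorname{Var}W=q/\lambda$, it begins $\tau(s)=s+\frac{q}{2\lambda}s^2+\cdots$. Define polynomials $Q_r$ and $P_r$ by
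\[
  \Bigl(\frac{\tau(s)}s\Bigr)^{z}=\sum_{r\ge0}Q_r(z)s^r,\qquad
  P_r(z)=(-1)^r(z+1)\cdots(z+r)\,Q_r(z).
\]
The leading term of $Q_r$ is $(qz/2\lambda)^r/r!$, so $P_r$ has degree exactly $2r$. For example, $P_0=1$ and $P_1(z)=-\frac q{2\lambda}z(z+1)$.

\begin{theorem}[Complete expansion]\label{thm:exp}
For every $j\ge1$ and $p\in(0,1)$, the series
\[
  \Psi_{j,r}(u)=\sum_{m\in\Z}P_r(z_m)\,\widehat\Psi_j(m)\,e^{-2\pi imu},\qquad r\ge0,
\]
define real-analytic $1$-periodic functions, with $\Psi_{j,0}=\Psi_j$. There is $C=C(j,p)$ such that, for all integers $k\ge1$ and $R\ge0$,
\begin{equation}\label{eq:exp}
  \Bigl|p_k-\sum_{r=0}^{R-1}k^{-1-\rho-r}\,\Psi_{j,r}(\log_\lambda k)\Bigr|\le C^{R+1}R!\;k^{-1-\rho-R}.
\end{equation}
\end{theorem}

Let $f^{(n)}$ be the $n$-th iterate of $f$, and let $\cA=\{x\in\CC:f^{(n)}(x)\to0\}$. With $\Sigma_\theta=\{t\ne0:|\arg t|<\theta\}$, the \emph{critical angle} is
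\[
  \vartheta=\sup\{\theta\le\pi:\varphi(\Sigma_\theta)\subset\cA\}.
\]
It depends only on $p$, and $\pi/2<\vartheta<\pi$ (Lemma~\ref{lem:angle}).

\begin{theorem}[Oscillation for all parameters]\label{thm:osc}
For every $j\ge1$ and $p\in(0,1)$,
\begin{equation}\label{eq:rate}
  \limsup_{m\to\infty}|\widehat\Psi_j(m)|^{1/m}=e^{-\chi(\vartheta-\pi/2)}.
\end{equation}
Hence each $\Psi_{j,r}$, and in particular $\Psi_j$, has infinitely many nonzero Fourier coefficients and is non-constant. It extends holomorphically to the strip $|\Im u|<(\vartheta-\pi/2)/\log\lambda$ and to no wider strip.
\end{theorem}

\begin{corollary}[Optimal remainders]\label{cor:opt}
For every $j\ge1$ and $p\in(0,1)$, the limit points of $k^{1+\rho}p_k$ fill an interval of positive length. For no fixed $R$ is the left side of \eqref{eq:exp} of order $o(k^{-1-\rho-R})$. For $R=\lfloor k/(eC)\rfloor$ it is exponentially small in $k$.
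\end{corollary}

\begin{proof}
The fractional parts of $\log_\lambda k$ accumulate at every point of $[0,1]$. By \eqref{eq:exp} with $R+1$ in place of $R$, the remainder after $R$ terms, multiplied by $k^{1+\rho+R}$, therefore has $\Psi_{j,R}([0,1])$ as its set of limit points. This interval has positive length by Theorem~\ref{thm:osc}. The last claim follows from $R!\le R^R$.
\end{proof}

Write $\osc\Psi_j=\max\Psi_j-\min\Psi_j$.

\begin{theorem}[Size of the oscillation]\label{thm:size}
For every $j\ge1$ there is a constant $K_j\ge0$, given by \eqref{eq:K}, such that
\begin{equation}\label{eq:size}
  \osc\Psi_j=\bigl(K_j+o(1)\bigr)\,p^{-j-3/2}\,e^{-\pi^2/p},\qquad p\to0.
\end{equation}
Moreover $K_1>0$, and $K_j>0$ for all sufficiently large $j$.
\end{theorem}

\begin{corollary}[The two network models]\label{cor:models}
As $p\to0$,
\[
  \osc\Psi_1\sim K_1\,p^{-5/2}e^{-\pi^2/p},\qquad \osc\Psi_2\sim3K_1\,p^{-5/2}e^{-\pi^2/p}.
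\]
There is an absolute constant $c>0$ such that $\osc\Psi_j\ge c\,p^{-5/2}e^{-\pi^2/p}$ for $j\in\{1,2\}$ and all $p\in(0,1)$.
\end{corollary}

\begin{proof}
We have $\Psi_2=3\Psi_1$ by \cite[Proposition~7.2]{FFS}; in particular $K_2=0$. Theorem~\ref{thm:size} now gives the asymptotics, and the lower bound for small $p$. Elsewhere we use $\osc\Psi_1\ge|\widehat\Psi_1(m)|$ for $m\ne0$. By \cite[Propositions~7.5 and~7.6]{FFS}, $|\widehat\Psi_1(1)|$ has a positive limit as $p\to1$, and each $\widehat\Psi_1(m)$ is continuous in $p$. Theorem~\ref{thm:osc} and compactness handle the remaining values of $p$.
\end{proof}

\subsection*{Strategy of proof}
The function $g$ extends to $\cA$. In the coordinate $x=\varphi(t)$ it is an entire function plus the series $\sum_m\Gamma(-z_m)\widehat\Psi_j(m)t^{z_m}$, and a Hankel contour turns this into Theorem~\ref{thm:exp}. If the coefficients decayed faster than \eqref{eq:rate}, the series would continue $g$ across part of the Julia set $\partial\cA$. This is impossible, because the singularity at $1$ recurs at every preimage of $1$. For Theorem~\ref{thm:size} we rescale $f$ so that it tends to $\zeta\mapsto\zeta+\zeta^2$. The constant $K_j$ is then a multiple of the modulus of a Fourier coefficient attached to that map. We prove $K_1>0$ from the Schwarz lemma and fourteen steps of one explicit orbit.

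\section{The analytic representation}\label{sec:rep}

We take the following from \cite[Theorem~3.1, Lemmas~4.2 and~5.1, Proposition~7.3]{FFS}. For $|x|\le1$,
\begin{equation}\label{eq:mix}
  g(x)=\frac{2p}a\sum_{n\ge0}a^{-n}f^{(n)}(x)^j .
\end{equation}
The variable $W$ has a density and a finite exponential moment, and
\begin{equation}\label{eq:poincare}
  \varphi(\lambda t)=f(\varphi(t)).
\end{equation}
Equation \eqref{eq:poincare} extends $\varphi$ to an entire function, so all exponential moments of $W$ are finite.

We also use classical facts about a quadratic polynomial with a finite attracting fixed point \cite{CaGa,Mi}. They apply because $f(0)=0$ and $f'(0)=q\in(0,1)$. The basin $\cA$ is a bounded Jordan domain that contains the critical point, and its boundary is the Julia set $J$. Both sets are invariant under $f$ and $f^{-1}$. The repelling fixed point $1$ lies in $J$, and its iterated preimages are dense in $J$.

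Since $|f(x)|=|x||q+px|$, the basin contains the closed unit disc except for the point $1$. The series \eqref{eq:mix} extends $g$ to a bounded holomorphic function on $\cA$, which still satisfies \eqref{eq:main}.

\begin{lemma}\label{lem:angle}
We have $\pi/2<\vartheta<\pi$. There are arbitrarily small $t_0\ne0$ with $\arg t_0=\vartheta$ and $\varphi(t_0)\in J$.
\end{lemma}

\begin{proof}
The preimages under $\varphi$ of $\cA$, $J$ and $\CC\setminus\overline\cA$ are invariant under complex conjugation and, by \eqref{eq:poincare}, under multiplication by $\lambda^{\pm1}$. The first and third are open. The first contains $\{\Re t\ge0\}\setminus\{0\}$, where $|\varphi|<1$ because $W$ has a density. The third contains the negative axis, where $\varphi>1$. All claims follow by compactness of the annulus $1\le|t|\le\lambda$.
\end{proof}

\begin{proposition}[Singular part]\label{prop:sing}
Put $c_m=\Gamma(-z_m)\widehat\Psi_j(m)$. Then $c_m=O(e^{-\chi\theta|m|})$ for every $\theta<\vartheta$, and there is an entire function $A$ such that
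\begin{equation}\label{eq:sing}
  g(\varphi(t))=A(t)+\sum_{m\in\Z}c_mt^{z_m},\qquad t\in\Sigma_\vartheta.
\end{equation}
\end{proposition}

\begin{proof}
Let $M(t)=\varphi(t)^j-1+jt=\EE[e^{-tV_j}-1+tV_j]$. This is $O(|t|^2)$ at $0$ and $O(|t|)$ at infinity in $\Sigma_\vartheta$. Since $\lambda<a<\lambda^2$, the series
\[
  S(t)=\frac{2p}a\sum_{n\in\Z}a^{-n}M(\lambda^nt)
\]
converges locally uniformly on $\Sigma_\vartheta$, and its part with $n<0$ is entire. By \eqref{eq:mix} and \eqref{eq:poincare}, its part with $n\ge0$ equals $g(\varphi(t))-1+2jt$. So $A=g\circ\varphi-S$ is entire.

The function $a^{-u}S(\lambda^u)$ is holomorphic and $1$-periodic for $|\Im u|<\vartheta/\log\lambda$. It is therefore the sum of its Fourier series there, and the coefficients are $O(e^{-\chi\theta|m|})$ for each $\theta<\vartheta$. The coefficient of $e^{2\pi imu}$ is
\[
  \frac{2p}{a\log\lambda}\int_0^\infty M(t)\,t^{-z_m-1}\,dt .
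\]
This equals $c_m$ by Fubini's theorem, \eqref{eq:fourier} and the identity
\[
  \int_0^\infty(e^{-tx}-1+tx)\,t^{-z-1}\,dt=\Gamma(-z)x^z,\qquad x>0,\quad 1<\Re z<2.\qedhere
\]
\end{proof}

By Stirling's formula,
\begin{equation}\label{eq:stirling}
  |\Gamma(-z_m)|^{1/|m|}\to e^{-\chi\pi/2},\qquad |m|\to\infty.
\end{equation}
As $\vartheta>\pi/2$, the coefficients $\widehat\Psi_j(m)$ decay exponentially. Hence every $\Psi_{j,r}$ is well defined and real-analytic.

\section{The complete expansion}\label{sec:exp}

In this section constants depend on $j$ and $p$, but not on $k$, $m$, $r$ or $R$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\emph{Local expansion.} Fix $\pi/2<\theta<\theta'<\vartheta$. Choose $\varepsilon\in(0,1)$ so that $\log(\tau(s)/s)$ is holomorphic and of modulus at most $\theta'-\theta$ for $|s|\le2\varepsilon$. Cauchy's estimate gives
\[
  |Q_r(z_m)|\le C(2\varepsilon)^{-r}e^{\chi(\theta'-\theta)|m|}.
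\]
Put $S_r(s)=\sum_mc_mQ_r(z_m)s^{z_m+r}$. By Proposition~\ref{prop:sing},
\begin{equation}\label{eq:Sr}
  \sum_m\bigl|c_mQ_r(z_m)s^{z_m+r}\bigr|\le C|s|^\rho\Bigl(\frac{|s|}{2\varepsilon}\Bigr)^r,\qquad|\arg s|\le\theta.
\end{equation}
If also $0<|s|\le\varepsilon$, then $\tau(s)\in\Sigma_\vartheta$. Thus $e^{-s}\in\cA$, and \eqref{eq:sing} gives
\[
  g(e^{-s})=A(\tau(s))+\sum_{r\ge0}S_r(s).
\]

\emph{The contour.} The compact arc $\{e^{iy}:\varepsilon/2\le|y|\le\pi\}$ lies in the open set $\cA$. So there is $\delta\in(0,\varepsilon]$ such that $e^{-s}\in\cA$ whenever $s\ne0$, $|\arg s|\le\theta$, $|\Im s|\le\pi$ and $\Re s\ge\delta\cos\theta$. Let $\mathcal V$ be the union of the rays $\arg s=\pm\theta$, oriented upwards, and let $\mathcal V_\delta$ be its part in $|s|\le\delta$. In
\[
  p_k=\frac1{2\pi i}\int_{-i\pi}^{i\pi}g(e^{-s})e^{ks}\,ds
\]
we move the path to $\mathcal V_\delta$ together with two vertical segments on $\Re s=\delta\cos\theta<0$. The horizontal pieces cancel by periodicity, and the vertical segments contribute $O(e^{-ck})$. The integral of $A(\tau(s))e^{ks}$ over $\mathcal V_\delta$ can be taken along the vertical chord, so it is also $O(e^{-ck})$. Hence
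\[
  p_k=\frac1{2\pi i}\int_{\mathcal V_\delta}\sum_{r\ge0}S_r(s)\,e^{ks}\,ds+O(e^{-ck}).
\]

\emph{The remainder.} By \eqref{eq:Sr}, the quantity $2C|s|^\rho(|s|/\delta)^R$ bounds $\sum_{r\ge R}|S_r|$ on $\mathcal V_\delta$, and it bounds $\sum_{r<R}|S_r|$ on $\mathcal V\setminus\mathcal V_\delta$. Therefore
\[
  \Bigl|p_k-\sum_{r<R}\frac1{2\pi i}\int_{\mathcal V}S_r(s)e^{ks}\,ds\Bigr|
  \le\frac{C\,\Gamma(\rho+R+1)}{\delta^R\,(k|\cos\theta|)^{\rho+R+1}}+Ce^{-ck}.
\]
Since $\Gamma(\rho+R+1)\le(R+2)!$ and $e^{-ck}\le(R+3)!\,(ck)^{-R-3}$, the right side is at most $C^{R+1}R!\,k^{-1-\rho-R}$ for a larger $C$.

\emph{The main terms.} By \eqref{eq:Sr} we may integrate $S_r$ term by term. Hankel's formula gives
\[
  \frac1{2\pi i}\int_{\mathcal V}s^{z_m+r}e^{ks}\,ds=\frac{k^{-1-z_m-r}}{\Gamma(-z_m-r)}.
\]
As $\Gamma(-z)/\Gamma(-z-r)=(-1)^r(z+1)\cdots(z+r)$, the $r$-th integral equals $k^{-1-\rho-r}\Psi_{j,r}(\log_\lambda k)$.
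\end{proof}

\section{Non-constancy of \texorpdfstring{$\Psi_j$}{Psi j} for all parameters}\label{sec:const}

We first show that the Julia set is a natural boundary for $g$.

\begin{lemma}\label{lem:boundary}
If an open set $N$ meets $J$, then no holomorphic function on $N$ agrees with $g$ on $N\cap\cA$.
\end{lemma}

\begin{proof}
Suppose that one does. Choose $x_1\in N$ and $n$ with $f^{(n)}(x_1)=1$. The orbit of $x_1$ lies in $J$ and so avoids the critical point. Thus $f^{(n)}$ maps a neighbourhood of $x_1$ biholomorphically onto a neighbourhood of $1$, and it matches the parts of these neighbourhoods that lie in $\cA$. Iterating \eqref{eq:main} shows that $g(f^{(n)}(x))-a^ng(x)$ is a polynomial on $\cA$. So $g$ extends holomorphically to a neighbourhood of $1$, which forces $\sum_kk^2p_k<\infty$.

However, the law with generating function $f^{(n)}(x)^j$ has mean $j\lambda^n$. By \eqref{eq:mix} and $a<\lambda^2$,
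\[
  \sum_kk^2p_k\ge\frac{2p}a\sum_{n\ge0}a^{-n}(j\lambda^n)^2=\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Proposition~\ref{prop:sing} gives $\limsup_{m\to\infty}|c_m|^{1/m}\le e^{-\chi\vartheta}$. Suppose the inequality is strict. Since $c_{-m}=\overline{c_m}$, the right side of \eqref{eq:sing} is then holomorphic on $\Sigma_\theta$ for some $\theta\in(\vartheta,\pi)$.

Take $t_0$ as in Lemma~\ref{lem:angle}, so small that $\varphi'(t_0)\ne0$. Let $D\subset\Sigma_\theta$ be a disc about $t_0$ on which $\varphi$ is injective. Composing the right side of \eqref{eq:sing} with $(\varphi|_D)^{-1}$ gives a holomorphic function $\tilde g$ on $\varphi(D)$. It agrees with $g$ on $\varphi(D\cap\Sigma_\vartheta)$, an open subset of $\cA$ whose closure contains $x_0=\varphi(t_0)\in J$.

Because $\cA$ is a Jordan domain, the Schoenflies theorem gives an open neighbourhood $N\subset\varphi(D)$ of $x_0$ with $N\cap\cA$ connected. By the identity theorem $\tilde g=g$ on $N\cap\cA$, contrary to Lemma~\ref{lem:boundary}.

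Hence $\limsup|c_m|^{1/m}=e^{-\chi\vartheta}$, and \eqref{eq:stirling} gives \eqref{eq:rate}. Multiplication by $P_r(z_m)$ does not change this upper limit, because $P_r$ is a nonzero polynomial. The statements about $\Psi_{j,r}$ follow.
\end{proof}

\section{The limit \texorpdfstring{$p\to0$}{p to 0}}\label{sec:small}

This section proves \eqref{eq:size}. From now on constants do not depend on $p$. Write $L=\log\lambda$ and $F(\zeta)=\zeta+\zeta^2$, and let $\HH$ be the upper half-plane. Define
\[
  Z_p(u)=p\bigl(\varphi(-t_p\lambda^u)-1\bigr),
\]
where $t_p>0$ is fixed by $Z_p(0)=1$. Then \eqref{eq:poincare} reads $Z_p(u+1)=\lambda Z_p(u)+Z_p(u)^2$. With $\omega_p=Z_p/(p+Z_p)$, it follows that
\begin{equation}\label{eq:mult}
\begin{aligned}
  p+Z_p(u+1)&=\bigl(p+Z_p(u)\bigr)\bigl(1+Z_p(u)\bigr),\\
  \omega_p(u+1)&=\omega_p(u)\Bigl(1+\frac p{1+Z_p(u)}\Bigr).
\end{aligned}
\end{equation}
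Also $\omega_p(u)\sim t_p\lambda^u$ as $\Re u\to-\infty$, for fixed $p$.

\subsection{Convergence and uniform estimates}

\begin{lemma}\label{lem:conv}
As $p\to0$, we have $t_p\to1$, and $Z_p$ converges locally uniformly to an entire function $Z$, real on $\R$, with $Z(0)=1$ and $Z(u+1)=F(Z(u))$. Both $Z(u)$ and $Z'(u)$ tend to $0$ as $\Re u\to-\infty$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:mult} gives
\[
  \prod_{n\ge1}\bigl(1+Z_p(-n)\bigr)=\frac\lambda p,\qquad
  \lambda t_p=\prod_{n\ge1}\frac{1+Z_p(-n)}{1+Z_p(-n)/\lambda}.
\]
Since $1+x/\lambda\ge(1+x)^{1/\lambda}$ for $x\ge0$, we get $1\le\lambda t_p\le(\lambda/p)^{p/\lambda}$. So $t_p\to1$.

The function $Z_p$ is a power series in $\lambda^u$ with nonnegative coefficients. It is therefore increasing and convex on $\R$, with $|Z_p(u)|\le Z_p(\Re u)$ and $|Z_p'(u)|\le Z_p'(\Re u)$. For each integer $n$, $Z_p(n)$ is bounded in $p$. Hence the family is normal. Every limit $Z$ inherits these inequalities and has the stated properties.

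It remains to show that the limit is unique. The increments $d_n=Z(1-n)-Z(-n)=Z(-n)^2$ are positive, and $d_{n+1}/d_n\to1$. For $u\in[0,1]$, convexity gives $ud_{n+1}\le Z(u-n)-Z(-n)\le ud_n$. Thus
\[
  u=\lim_{n\to\infty}\frac{Z(u-n)-Z(-n)}{d_n}.
\]
As $F$ is injective on $[0,\infty)$, the right side is determined by the number $Z(u)\in[1,2]$. So all limits have the same inverse on $[1,2]$, and they coincide.
\end{proof}

\begin{lemma}\label{lem:unif}
There are constants $H\ge4$ and $C$ with the following properties.
\begin{enumerate}
\item[(i)] For small $p$, $\varphi$ is bounded on $|\arg t|\le\pi-HL$.
\item[(ii)] For small $p$, $|Z_p(u)|\le C$ and $|Z_p'(u)|\le C(1+|\Re u|)^{-2}$ on the lines $\Im u=\pm H$.
\item[(iii)] On $\Im u\ge H$ the function $v=-1/Z$ is holomorphic and satisfies
\begin{gather*}
  |\Im v(u)-\Im u|\le C,\qquad \Im v(u)\ge\tfrac12\Im u,\\
  |v'(u)|\le C,\qquad \Re v(u+1)\ge\Re v(u)+\tfrac12 .
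\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A change of variable.} The map
\[
  \Xi(v)=\frac{p\lambda^v}{1-\lambda^v}=-\frac p2\Bigl(1+\coth\frac{Lv}2\Bigr)
\]
sends the strip $0<\Im v<\pi/L$ conformally onto $\HH$. On this strip $|\sinh(Lv/2)|\ge L|v|/\pi$, and $\Im\Xi(v)=p\sin(L\Im v)/(4|\sinh(Lv/2)|^2)$. Hence
\begin{equation}\label{eq:Xi}
  |\Xi(v)|\le C\Bigl(p+\frac1{|v|}\Bigr),\qquad|\Xi'(v)|\le\frac C{|v|^2},\qquad \Im\Xi(v)\le\frac{C\Im v}{|v|^2}.
\end{equation}
By \eqref{eq:mult}, if $Z_p(u)=\zeta=\Xi(v)$, then $Z_p(u+1)=\Xi(v+\Delta(\zeta))$, where
\[
  \Delta(\zeta)=\frac1L\log\Bigl(1+\frac p{1+\zeta}\Bigr).
\]
On $|\zeta|\le\frac12$ we have $|\Delta'|\le C$, and $\Delta$ is real for real $\zeta$, with $\Delta(0)=1$. Also $\Im\Delta<0$ on $\HH$. So there is $H_0\ge2$ such that, for small $p$ and $H_0\le\Im v<\pi/L$,
\begin{equation}\label{eq:step}
  \Re\Delta(\Xi(v))\ge\tfrac12,\qquad 0<-\Im\Delta(\Xi(v))\le C\Im v/|v|^2.
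\end{equation}

\emph{Orbits stay in the strip.} Let $y=\Im u\in[2H_0,\pi/L)$. For large negative $n$ we have $Z_p(u+n)=\Xi(v_n)$ with $v_n=u+n+\log_\lambda t_p+o(1)$. Continue this sequence by $v_{n+1}=v_n+\Delta(\Xi(v_n))$. If $\Im v_l\ge y/2$ for all $l\le n$, then \eqref{eq:step} gives
\[
  0\le y-\Im v_{n+1}\le\sum_{l\le n}\frac{Cy}{(\Re v_l)^2+y^2/4}\le C_1 .
\]
Here $C_1$ is absolute, because the numbers $\Re v_l$ are at least $\frac12$ apart. If $y\ge H_1:=2\max\{H_0,C_1\}$, induction shows that $\Im v_n\ge y/2$ for all $n$.

Thus $Z_p$ maps the strip $H_1\le\Im u<\pi/L$ into $\HH$. On this strip
\[
  \nu_p:=\Xi^{-1}\circ Z_p=-L^{-1}\log(1+p/Z_p)
\]
satisfies the three inequalities of (iii) that do not involve a derivative. Put $H=H_1+1$. Since $\nu_p(u)-u$ has bounded imaginary part, $|\nu_p'|\le C$ for $H\le\Im u\le\pi/L-1$.

\emph{Conclusion.} For $t=-t_p\lambda^u$ with $H\le\Im u<\pi/L$, we have $\varphi(\lambda^nt)=1/(1-\lambda^{v_n})\to0$, so $\varphi(t)\in\cA$. With complex conjugation this proves (i).

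The limit $Z$ is non-constant and has $\Im Z\ge0$ on $\Im u>H_1$. Hence $\Im Z>0$ there, and $\nu_p\to-1/Z$ locally uniformly. This proves (iii).

It also shows that $\nu_p$ is uniformly bounded on $[iH,iH+1]$ for small $p$. Therefore $|\nu_p(u)|\ge c(1+|\Re u|)$ on $\Im u=H$, and (ii) follows from \eqref{eq:Xi} and conjugation.
\end{proof}

Part (iii) gives $Z(u+n)=O(1/|n|)$ as $|n|\to\infty$, locally uniformly in $\Im u\ge H$, and
\begin{equation}\label{eq:square}
  \sum_{n\in\Z}|v(u+n)|^{-2}\le C/\Im u.
\end{equation}
So $D_j(u)=\sum_{n\in\Z}(Z^j)'(u+n)$ is holomorphic and $1$-periodic there, and it tends to $0$ as $\Im u\to\infty$. Its Fourier series therefore contains only positive frequencies, and
\begin{equation}\label{eq:B}
  D_j(u)=B_je^{2\pi iu}+O(e^{-4\pi\Im u}),\qquad B_j=\int_{\Im u=y}e^{-2\pi iu}(Z^j)'(u)\,du,
\end{equation}
for any $y\ge H$.

\subsection{The asymptotic formula}

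\begin{proposition}\label{prop:size}
Formula \eqref{eq:size} holds with
\begin{equation}\label{eq:K}
  K_j=16\pi e^{-\pi^2/2}\,|B_j|.
\end{equation}
\end{proposition}

\begin{proof}
Laplace's integral for $1/\Gamma$ and Fubini's theorem give
\[
  \EE V_j^{z_m}=\frac{\Gamma(1+z_m)}{2\pi i}\int_{\Re t=t_p}\varphi(-t)^j\,t^{-z_m-1}\,dt .
\]
Let $\mathcal C$ be the path that runs from $+\infty-iH$ to $-iH$, then to $iH$, and then to $+\infty+iH$. By Lemma~\ref{lem:unif}(i) we may move the line of integration to $\{t_p\lambda^u:u\in\mathcal C\}$. Substituting and integrating by parts, we obtain
\[
  \EE V_j^{z_m}=\frac{\Gamma(z_m)\,t_p^{-z_m}}{2\pi i\,p^j}\,I_m,\qquad
  I_m=\int_{\mathcal C}a^{-u}e^{-2\pi imu}\bigl((p+Z_p)^j\bigr)'(u)\,du.
\]

Lemmas~\ref{lem:conv} and~\ref{lem:unif}(ii) give $|I_m|\le C_je^{2\pi H|m|}$. By dominated convergence they also give $I_1\to\int_{\mathcal C}e^{-2\pi iu}(Z^j)'(u)\,du$. In this last integral, push the vertical side to $\Re u=-\infty$. The upper line contributes $B_j$. The lower line contributes, up to sign and conjugation, the coefficient of $e^{-2\pi iu}$ in $D_j$, which is $0$. Thus $I_1\to B_j$.

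As $p\to0$, uniformly in $m\ge1$,
\[
  |\Gamma(z_m)|\sim\sqrt{2\pi}\,(\chi m)^{\rho-1/2}e^{-\pi^2m/L}.
\]
Moreover $\rho=2+O(p)$, $1/L=1/p+1/2+O(p)$ and $t_p\to1$. By \eqref{eq:fourier},
\begin{align*}
  |\widehat\Psi_j(1)|&=\bigl(4\pi e^{-\pi^2/2}|B_j|+o(1)\bigr)p^{-j-3/2}e^{-\pi^2/p},\\
  \sum_{m\ge2}|\widehat\Psi_j(m)|&=O\bigl(p^{-j-3/2}e^{-2\pi^2/p}\bigr).
\end{align*}
Finally, $\osc\Psi_j$ differs from $4|\widehat\Psi_j(1)|$ by at most four times the last sum.
\end{proof}

\section{Positivity of the constants}\label{sec:pos}

To finish the proof of Theorem~\ref{thm:size}, we show that $B_j\ne0$ for large $j$ and for $j=1$. Only the map $F$ is involved.

\subsection{The attracting coordinate}

In the variable $v=-1/\zeta$, the map $F$ becomes
\begin{equation}\label{eq:v}
  v\mapsto v+1+\frac1{v-1}.
\end{equation}
Along an orbit $(v_n)$ in $\HH$ or in a right half-plane, $v_n-\log v_n$ increases by $1+O(|v_n|^{-2})$ at each step with $|v_n|\ge2$. For $\Re v_0$ large, the limit
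\[
  \Phi(v_0)=\lim_{n\to\infty}(v_n-\log v_n-n)
\]
is the classical attracting Fatou coordinate \cite[\S10]{Mi}. It is holomorphic and injective on a right half-plane, real and increasing on the real axis, and it conjugates \eqref{eq:v} to $s\mapsto s+1$. Its image contains the translate by $n$ of any given compact set, for all large $n$.

Each $\zeta\in\HH$ has exactly one $F$-preimage in $\HH$, namely $b(\zeta)=-\frac12+\sqrt{\zeta+1/4}$. Hence
\[
  G(s)=b^{(n)}\bigl(-1/\Phi^{-1}(s+n)\bigr),\qquad n\text{ large},
\]
defines a holomorphic map $G:\HH\to\HH$ with $G(s+1)=F(G(s))$. If $(\zeta_n)_{n\in\Z}$ is an $F$-orbit in $\HH$ and $v_n=-1/\zeta_n$ satisfies $\Re v_n\to+\infty$ as $n\to+\infty$, then
\begin{equation}\label{eq:orbit}
  \zeta_n=G(s+n),\qquad s=\lim_{n\to\infty}(v_n-\log v_n-n),\qquad\Im s=\lim_{n\to\infty}\Im v_n.
\end{equation}

By Lemma~\ref{lem:unif}(iii), this applies to $\zeta_n=Z(u+n)$ when $\Im u\ge H$. So $Z(u)=G(E(u))$, where $E(u)-u$ is holomorphic, $1$-periodic and has bounded imaginary part. It is thus a holomorphic function of $e^{2\pi iu}$ near $0$; call its value at $0$ $\kappa$. By \eqref{eq:square}, $E(u)=v(u)-\log v(u)+O(1/\Im u)$. Hence, uniformly as $\Im u\to\infty$,
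\begin{equation}\label{eq:uv}
  u+\kappa=v(u)-\log v(u)+o(1).
\end{equation}

\subsection{Large \texorpdfstring{$j$}{j}}

\begin{proposition}\label{prop:large}
$B_j\ne0$ for all sufficiently large $j$.
\end{proposition}

\begin{proof}
By \eqref{eq:uv} and Cauchy's estimate, $v'(u)\to1$ uniformly as $\Im u\to\infty$. So $v$ is injective on an upper half-plane, and its image contains an upper half-plane. Use $v$ as the variable in \eqref{eq:B}, and move the path to the line $\Im v=y:=j/2\pi$. Then \eqref{eq:uv} gives
\[
  B_j=(-1)^{j+1}j\,e^{2\pi i\kappa}\int_{\Im v=y}e^{-2\pi iv}\,v^{2\pi i-j-1}\bigl(1+o(1)\bigr)\,dv,
\]
where the $o(1)$ is uniform on the line as $j\to\infty$. Without the $o(1)$, Laplace's formula shows that the integral has modulus
\[
  \frac{e^{-\pi^2}(2\pi)^{j+1}}{|\Gamma(j+1-2\pi i)|}\ge e^{-\pi^2}\frac{(2\pi)^{j+1}}{j!}.
\]
The integral of the modulus of that integrand is at most
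\[
  e^j\int_\R(x^2+y^2)^{-(j+1)/2}\,dx=O\bigl(e^jy^{-j}j^{-1/2}\bigr)=O\bigl((2\pi)^j/j!\bigr).
\]
So the $o(1)$ term is negligible.
\end{proof}

\subsection{The case \texorpdfstring{$j=1$}{j=1}}

Put $h(\zeta)=\zeta-\log(1+\zeta)$ and
\[
  T(s)=\sum_{n\in\Z}h(G(s+n)),\qquad s\in\HH.
\]
The bound $G(s+n)=O(1/|n|)$ holds at $s=E(iH)$. By the Schwarz-Pick lemma it holds locally uniformly on $\HH$, since points of $\HH$ at bounded hyperbolic distance have comparable moduli. So $T$ is holomorphic and $1$-periodic.

\begin{lemma}\label{lem:schwarz}
If $B_1=0$, then $|T(s)|\le2\pi/(e^{4\pi\Im s}-1)$ for all $s\in\HH$.
\end{lemma}

\begin{proof}
Along an orbit in $\HH$ we have $\log(1+\zeta_n)=\log\zeta_{n+1}-\log\zeta_n$. Hence $\sum_n\arg(1+\zeta_n)\le\pi$, and so $\Im T>-\pi$.

The same identity shows that the logarithmic terms telescope in the derivative of $T(E(u))=\sum_nh(Z(u+n))$. Their sum is $0$, because $(\log Z)'=-v'/v$ tends to $0$ at both ends of the orbit. So this derivative is $D_1(u)$. By \eqref{eq:square}, $T(E(u))\to0$ as $\Im u\to\infty$. If $B_1=0$, then \eqref{eq:B} gives $T(E(u))=O(e^{-4\pi\Im u})$.

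Now $e^{2\pi iE(u)}$ is a holomorphic function of $e^{2\pi iu}$ with a simple zero at $0$. Thus $T$, as a function of $w=e^{2\pi is}$, is holomorphic on the unit disc and vanishes to order at least two at $0$. Since $\Im T>-\pi$, we have $|T/(T+2\pi i)|<1$. The Schwarz lemma gives $|T/(T+2\pi i)|\le|w|^2$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:one}
$B_1\ne0$.
\end{proposition}

\begin{proof}
We exhibit an orbit that violates the bound of Lemma~\ref{lem:schwarz}. Let $\zeta_0=\frac3{25}+\frac3{40}i$, and put $\zeta_n=F^{(n)}(\zeta_0)$ and $\zeta_{-n}=b^{(n)}(\zeta_0)$ for $n\ge1$. The points $\zeta_1,\dots,\zeta_{14}$ have rational coordinates. Rounded to eight decimals, they are as follows.
\begin{center}\small
\begin{tabular}{rrr@{\qquad}rrr}
\toprule
$n$&$\Re\zeta_n$&$\Im\zeta_n$&$n$&$\Re\zeta_n$&$\Im\zeta_n$\\
\midrule
1&$0.12877500$&$0.09300000$&8&$-0.13254477$&$0.34564971$\\
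2&$0.13670900$&$0.11695215$&9&$-0.23445037$&$0.25402159$\\
3&$0.14172055$&$0.14892897$&10&$-0.24401036$&$0.13491067$\\
4&$0.13962542$&$0.19114156$&11&$-0.20267020$&$0.06907147$\\
5&$0.12258558$&$0.24451801$&12&$-0.16636586$&$0.04107401$\\
6&$0.07782375$&$0.30446677$&13&$-0.14037533$&$0.02740739$\\
7&$-0.00881973$&$0.35185626$&14&$-0.12142126$&$0.01971274$\\
\bottomrule
\end{tabular}
\end{center}

\emph{The forward tail.} With $v_n=-1/\zeta_n$, the table gives $\Re v_{14}>8$ and $\Im v_{14}>1.3$. By \eqref{eq:v}, for $n\ge14$,
\[
  \Re v_n>n-6,\qquad \Im v_{n+1}=\bigl(1-|v_n-1|^{-2}\bigr)\Im v_n.
\]
So the whole orbit lies in $\HH$, and \eqref{eq:orbit} applies with
\begin{equation}\label{eq:height}
  \Im s\ge1.3\prod_{l\ge7}(1-l^{-2})=1.3\cdot\tfrac67>1.1.
\end{equation}
Also $\sum_{n\ge14}|\zeta_n|^8\le\sum_{l\ge8}l^{-8}\le7^{-8}<2\cdot10^{-7}$.

\emph{The backward tail.} The map $b$ preserves the open first quadrant, and $|\zeta_0|<1/7$. Since $\zeta_{n+1}=\zeta_n(1+\zeta_n)$, it follows that $|\zeta_n|<1/7$ for $n<0$, and
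\[
  \Re\frac1{\zeta_n}-\Re\frac1{\zeta_{n+1}}=\Re\frac1{1+\zeta_n}\ge\frac78,\qquad n<0.
\]
As $\Re(1/\zeta_0)>5.99$, we get
\[
  \sum_{n<0}|\zeta_n|^8\le\int_0^\infty\Bigl(5.99+\frac{7x}8\Bigr)^{-8}dx=\frac8{49}\,(5.99)^{-7}<6\cdot10^{-7}.
\]

\emph{Accelerating the series.} Let
\[
  U(\zeta)=\frac\zeta2-\frac{\zeta^2}6+\frac{5\zeta^3}{36}-\frac{37\zeta^4}{240}+\frac{343\zeta^5}{1800}-\frac{451\zeta^6}{1890},
\]
and put $\eta=h-U\circ F+U$. By telescoping, $T(s)=\sum_{n\in\Z}\eta(\zeta_n)$. The Taylor coefficients of $\eta$ vanish below degree $8$. In degrees $8$ to $12$ they are, to three decimals,
\[
  1.953,\quad3.709,\quad3.489,\quad1.341,\quad0.322,
\]
and in degree $l\ge13$ the coefficient is $(-1)^l/l$. Hence $|\eta(\zeta)|\le3|\zeta|^8$ for $|\zeta|\le1/7$. The terms with $n<0$ or $n\ge14$ therefore contribute at most $2.4\cdot10^{-6}$ in modulus.

\emph{The middle terms.} Telescoping again,
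\[
  \Re\sum_{n=0}^{13}\eta(\zeta_n)=\sum_{n=0}^{13}\Re\zeta_n+\log\Bigl|\frac{\zeta_0}{\zeta_{14}}\Bigr|+\Re\bigl(U(\zeta_0)-U(\zeta_{14})\bigr).
\]
From the table, the three terms on the right are
\[
  -0.2619973,\qquad0.1400943,\qquad0.1218905,
\]
each with error below $2\cdot10^{-7}$. Their sum is less than $-1.1\cdot10^{-5}$. Hence $|T(s)|>8\cdot10^{-6}$.

If $B_1$ were $0$, then Lemma~\ref{lem:schwarz} and \eqref{eq:height} would give $|T(s)|\le2\pi/(e^{4.4\pi}-1)<7\cdot10^{-6}$, a contradiction.
\end{proof}

Propositions~\ref{prop:size}, \ref{prop:large} and~\ref{prop:one} prove Theorem~\ref{thm:size}.

\subsection*{Scope of the results}
Theorems~\ref{thm:exp} and~\ref{thm:osc} and Corollary~\ref{cor:opt} hold for every $j\ge1$ and every $p\in(0,1)$, and they use no numerical input. The only numerical step in the paper is the finite calculation in Proposition~\ref{prop:one}. The exact order of the oscillation as $p\to0$ is established for $j=1$, for $j=2$ and for all sufficiently large $j$. For the finitely many other $j$ we have not shown that $K_j>0$, so there \eqref{eq:size} may be only an upper bound.

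\end{document}
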